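\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\bl}{bl}
\DeclareMathOperator{\dz}{dz}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
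\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{On the Feng--Li--Zhang theorems on the inductive blockwise Alperin weight condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng, Li and Zhang verified the inductive blockwise Alperin weight condition for several families of blocks of classical groups. We give a short proof of their theorems, without their hypothesis that the prime is linear. It assumes no classification of weights or of blocks, and no unitriangularity of decomposition matrices.
\end{abstract}

\section{Introduction}

Alperin's weight conjecture, announced in 1986, counts the simple modules of a block by local data. Let $G$ be a finite group and $\ell$ a prime. A \emph{weight} of $G$ is a pair $(R,\varphi)$, where $R$ is an $\ell$-subgroup and $\varphi$ lies in the set $\dz(N_G(R)/R)$ of irreducible characters of defect zero. It belongs to the induced block $\bl(\varphi)^G$. We write $\cW(G)$ and $\cW(B)$ for the sets of conjugacy classes of weights of $G$ and of a block $B$.

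\begin{conj}[Alperin, \cite{Al87}]\label{awc}
Every $\ell$-block $B$ of a finite group satisfies $|\IBr(B)|=|\cW(B)|$.
\end{conj}

Weights were determined by Alperin and Fong \cite{AF90} for symmetric and general linear groups, and by An \cite{An94} for classical groups. Following Navarro and Tiep \cite{NT11}, Sp\"ath \cite{Sp13} reduced the conjecture to the \emph{inductive blockwise Alperin weight} (iBAW) condition on quasi-simple groups.

Throughout, $q=p^f$ is a power of an odd prime $p$, and $\ell\neq p$ is an odd prime. We prove the following results.

\begin{thm}\label{main}
Suppose that $f$ is odd and $n\ge2$. The iBAW condition holds for every $\ell$-block of $\Spin_{2n+1}(q)$ that dominates a block of $\Omega_{2n+1}(q)$. It also holds for every $\ell$-block of $\Sp_{2n}(q)$, and hence for the simple group $\mathrm{PSp}_{2n}(q)$.
\end{thm}

\begin{thm}\label{num}
For arbitrary $f$ and $n\ge2$, all $\ell$-blocks of $\Sp_{2n}(q)$ satisfy Conjecture~\ref{awc}.
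\end{thm}

\begin{thm}\label{uni}
For arbitrary $f$, the iBAW condition holds for the unipotent $\ell$-blocks of $\Spin_{2n+1}(q)$ and $\Sp_{2n}(q)$ with $n\ge2$, of $\Spin^-_{2n}(q)$ with $n\ge4$, and of $\Spin^+_{2n}(q)$ with $n>4$.
\end{thm}

These are the theorems of Feng, Li and Zhang \cite[Thms.~1.2--1.5]{FLZ19}. In Theorem~\ref{main} and for $\Spin^+_{2n}(q)$, they also assume that $\ell$ is linear, that is, that $q$ has odd order modulo $\ell$. This makes the decomposition matrices unitriangular \cite{GH97}; for unipotent blocks see now \cite{BDT20}.

The results for types $B$ and $C$ were extended in \cite{Li19,Li21,FLZ22}, still assuming unitriangularity. B.~Zhang \cite{Zh26} removed that assumption by Conlon's theorem and completed both types; see also \cite{FW26}. An approach through generic weights is developed in \cite{FMZ25}, and the preprint \cite{OAI26} announces the numerical Conjecture~\ref{awc} in general. We use none of these results, and we claim no novelty for the statements above.

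The proof in \cite{FLZ19} rests on An's classification of weights, the classification of blocks \cite{FS89,CE99,KM15}, the stabilizer theorem of Cabanes and Sp\"ath \cite{CS17}, and unitriangularity. We keep the plan of labelling characters and weights by multipartitions, but assume none of these four inputs. Three observations make this possible.
\begin{itemize}
\item Automorphisms act on isometry classes of weights, compatibly with orthogonal sums. So equivariance reduces to the case of a cyclic radical subgroup, where each automorphism takes a few lines (Proposition~\ref{basic}).
\item Blocks need not be classified. It suffices that each character lies in the block of its partner, and this follows from Brauer's second main theorem (Lemma~\ref{brauer}).
\item In each theorem the automorphisms act through a cyclic group. So any stable basic set can replace the Brauer characters (Lemma~\ref{set}).
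\end{itemize}

Several ingredients are known, and we include their short proofs. The shape of the radical subgroups and the count of weights in \S\ref{sec:wei} are due to \cite{AF90,An94}, and the action of automorphisms found there is the one described in \cite{FLZ19,Li19}. The argument for Lemma~\ref{brauer} is that of Cabanes and Enguehard \cite{CE99}. Lemma~\ref{adjust} follows ideas of Dade \cite{Da73} and Koshitani--Sp\"ath \cite{KS15}. Lemma~\ref{set}(i) is an elementary analogue of the lattice argument in \cite{Zh26}, and Lemma~\ref{set}(ii) with its proof is due to Feng and Wu \cite[\S3]{FW26}.

In \S\ref{sec:pre} we collect general lemmas and the ordinary character theory that we quote. Weights are treated in \S\ref{sec:wei}. Theorems~\ref{main} and~\ref{num} are proved in \S\ref{sec:BC}, and Theorem~\ref{uni} in \S\ref{sec:D}.

\section{Preliminaries}\label{sec:pre}

\subsection{General results}

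Let $\F$ be an algebraic closure of $\F_\ell$. We identify a block of $G$ with its idempotent in $\F G$, and write $\Br_R$ for the Brauer homomorphism. Factoring out a central $\ell'$-subgroup in the kernel of a block does not change its characters or its weights. A set $\cE\subseteq\Irr(B)$ is a \emph{basic set} if the restrictions $\chi^\circ$ of its members to $\ell$-regular elements form a basis of $\mathbb Z\IBr(B)$.

\begin{lem}\label{two}
\begin{enumerate}[(i)]
\item Let $z$ be a linear character of $G$ of order $2$, with kernel $H$. Restriction matches the $\langle z\rangle$-orbits on $\Irr(G)$, $\IBr(G)$ and $\cW(G)$ with the $G/H$-orbits on $\Irr(H)$, $\IBr(H)$ and $\cW(H)$. It interchanges the lengths $1$ and $2$, and it respects covering of blocks.
\item Let $\langle\delta\rangle\times E$ act on two sets, where $\delta^2=1$ and $|E|$ is odd. Any $E$-equivariant, length-preserving bijection between their $\delta$-orbits lifts to an equivariant bijection of the sets. For one point in each $(\langle\delta\rangle\times E)$-orbit, the image may be chosen freely in the corresponding $\delta$-orbit.
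\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is Clifford theory. For weights, apply it to $N_H(R)\le N_G(R)$, noting that every $\ell$-subgroup $R$ lies in $H$. A $G$-orbit of blocks of $H$ and the set of blocks covering it have the same sum, which gives the last claim. For (ii), the stabilizer of a point is the product of its stabilizer in $\langle\delta\rangle$ with the stabilizer of its $\delta$-orbit in $E$. So points in corresponding orbits have equal stabilizers.
\end{proof}

\begin{lem}\label{set}
Let $G\unlhd A$, and let $\cE$ be an $A$-stable basic set of a block $B$ of $G$.
\begin{enumerate}[(i)]
\item If $A$ acts on $\cE$ through a cyclic group, then $\cE\cong\IBr(B)$ as $A$-sets.
\item If each $\chi\in\cE$ extends to $A_\chi$, then each $\phi\in\IBr(B)$ extends to $A_\phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The two actions have the same permutation character, and this determines an action of a cyclic group.

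(ii) We have $\phi=\Xi^\circ$ for a unique $\Xi\in\mathbb Z\cE$, which is therefore $A_\phi$-invariant. Each $A_\phi$-orbit sum in $\cE$ is the restriction of a character of $A_\phi$, obtained by inducing an extension. So $\phi$ is the restriction of a virtual Brauer character of $A_\phi$. Hence the multiplicities of $\phi$ in the members of $\IBr(A_\phi)$ have greatest common divisor $1$. Taking determinants shows that each multiplicity annihilates the obstruction class of $\phi$ in $H^2(A_\phi/G,\F^\times)$.
\end{proof}

\subsection{The inductive condition}

We use the condition of \cite[Def.~3.2]{KS16}, with its first two parts expressed as one bijection.

\begin{defn}\label{ibaw}
Let $X$ be the universal $\ell'$-covering group of a non-abelian simple group. A block $B$ of $X$ satisfies the \emph{iBAW condition} if there is an $\Aut(X)_B$-equivariant bijection $\IBr(B)\to\cW(B)$ with the following property. Let $\phi\mapsto(R,\psi)$, and replace $X$ by $X/(Z(X)\cap\ker\phi)$. Then there is a finite group $A\unrhd X$ inducing $\Aut(X)_\phi$, with $C_A(X)=Z(A)$ an $\ell'$-group. Moreover $\phi$ and $\psi^\circ$ have extensions $\tilde\phi\in\IBr(A)$ and $\tilde\psi\in\IBr(N_A(R))$ such that, for all $X\le J\le A$,
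\begin{equation}\label{blocks}
\bl(\tilde\psi|_{N_J(R)})^J=\bl(\tilde\phi|_J).
\end{equation}
\end{defn}

Blocks of central quotients of $X$ are viewed as blocks of $X$. This includes $\Spin_7(3)$.

\begin{lem}\label{adjust}
Let $X\le G$ be normal subgroups of $A$, with $|G:X|\le2$ and $A/G$ abelian. Let $\tilde\phi$ and $\tilde\psi$ be extensions as above that satisfy \eqref{blocks} for $J=X$ and $J=G$. Then \eqref{blocks} holds for all $J$ once $\tilde\psi$ is multiplied by a suitable linear Brauer character of $A/G$.
\end{lem}

\begin{proof}
The centralizer $\cC$ of $X$ in $\F A$ is graded by $A/X$. By Schur's lemma it acts by scalars on the module of $\tilde\phi$ and, through $\Br_R$, on the module of $\tilde\psi$. This gives algebra homomorphisms $\omega,\omega':\cC\to\F$, and \eqref{blocks} says that they agree on $Z(\F J)$. By hypothesis they agree on $\cC_a$ for $a\in G/X$, since $\cC_a$ lies in $Z(\F X)$ or in $Z(\F G)$.

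Let $h=|A/X|$ and $u,v\in\cC_a$. Then $u^h$ and $u^{h-1}v$ lie in $\cC_1$. So $\omega(u)\ne0$ if and only if $\omega'(u)\neq0$, and in that case $\mu(a)=\omega(u)/\omega'(u)$ depends only on $a$. The cosets $a$ with $\omega(\cC_a)\neq0$ form a subgroup, on which $\mu$ is a homomorphism trivial on the elements of $G/X$. As $A/G$ is abelian, $\mu$ is the restriction of a homomorphism $A/G\to\F^\times$. Twisting $\tilde\psi$ by it gives $\omega'=\omega$.
\end{proof}

\begin{cor}[cf.\ {\cite[Lem.~6.1]{Sp13}}]\label{cyclic}
If $\Out(X)$ is cyclic, then any $\Aut(X)_B$-equivariant bijection $\IBr(B)\to\cW(B)$ satisfies Definition~\ref{ibaw}.
\end{cor}

\begin{proof}
Pass to the quotient in which $\phi$ is faithful on $Z(X)$. Let $a$ generate $\Aut(X)_\phi$ modulo inner automorphisms, and let its first inner power $a^h$ be conjugation by $x$. Let $\rho$ afford $\phi$, and let the matrix $P$ induce $a$ on $\rho(X)$. Then $P^h$ is a scalar multiple of $\rho(x)$, so $a$ fixes $x$. Thus there is a cyclic extension $A=X\langle a\rangle$ with $a^h=x$, and $C_A(X)=Z(X)=Z(A)$. Both $\phi$ and $\psi^\circ$ extend, as $A/X$ is cyclic. Apply Lemma~\ref{adjust} with $G=X$.
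\end{proof}

\subsection{Background on groups of Lie type}\label{lie}

Let $G=\mathbf G^F$ be a finite reductive group. Write $\cE(G)$ for the union of the Lusztig series of semisimple $\ell'$-elements, and put $\cE(B)=\cE(G)\cap\Irr(B)$. If $\ell$ is good and prime to $|Z(\mathbf G)/Z^\circ(\mathbf G)|$, then $\cE(B)$ is a basic set of $B$ \cite[Thm.~A]{Ge93}. This applies to all groups below and to their Levi subgroups. If $B$ is unipotent, then $\cE(B)$ consists of unipotent characters \cite{BM89}.

\begin{lem}\label{brauer}
Let $G$ be a special orthogonal, symplectic or conformal symplectic group. Let $D$ be an abelian $\ell$-subgroup of isometries, $L=C_G(D)$ and $\lambda\in\cE(L)$. Then every constituent of $R_L^G(\lambda)$ lies in $\bl(\lambda)^G$.
\end{lem}

\begin{proof}
As $\ell$ is odd, the centralizers of subgroups of $D$ are Levi subgroups. Lusztig induction preserves $\ell'$-series, and both it and block induction are transitive. So, allowing $G$ to be such a Levi subgroup, we may assume that $L=C_G(x)$ for one $\ell$-element $x$.

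Let $\chi\in\cE(G)$. The central $\ell$-element $x$ of $L$ lies in the kernel of every member of $\cE(L)$. For $\ell$-regular $y\in L$, the character formula for Lusztig restriction \cite[\S3.3]{GM20} therefore gives
\[
\chi(xy)={}^*R^G_L(\chi)(xy)=\sum_{\lambda\in\cE(L)}\langle\chi,R_L^G(\lambda)\rangle\,\lambda^\circ(y).
\]
The $\lambda^\circ$ are linearly independent. So by Brauer's second main theorem, only those $\lambda$ with $\bl(\lambda)^G=\bl(\chi)$ occur.
\end{proof}

\subsection{Notation and labels for classical groups}\label{labels}

Let $E$ be the largest subgroup of odd order in $\Aut(\F_q)$. Let $e$ be the order of $q^2$ modulo $\ell$, and define $\varepsilon=\pm1$ by $\ell\mid q^e-\varepsilon$. If $\varepsilon=1$, then $e$ is odd.

The group $\Lambda=\{\pm q^i\mid i\in\mathbb Z\}$ acts on $\overline\F_q^\times$ by taking powers. The letter $\Gamma$ always denotes a $\Lambda$-orbit of $\ell'$-elements. For $s\in\Gamma$, let $d_\Gamma$ be the order of the image of the stabilizer $\Lambda_s$ in $\F_\ell^\times$. Thus $d_{\{1\}}=d_{\{-1\}}=2e$.

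Let $k=e\ell^\alpha$ with $\alpha\ge0$, and put $Q=\varepsilon q^k$. The group $\Lambda/\langle Q\rangle$ is cyclic of order $2k$. Let $C=\GL_m(Q)$, a unitary group if $Q<0$, and let $Z=O_\ell(Z(C))$. Suppose that the $\langle Q\rangle$-orbit of an $\ell'$-element $s$ has length $m$. This orbit is the set of eigenvalues of a regular semisimple element of $C$, whose Lusztig series consists of one character $\theta_s$. Field and graph automorphisms make $\Lambda/\langle Q\rangle$ act on these characters through its action on $s$.

\begin{lem}\label{theta}
The set $\dz(C/Z)$ consists of the $\theta_s$ if $\ell\nmid m$, and is empty otherwise. Given $s\in\Gamma$, there is exactly one $\alpha$ for which $m$ and the order of the stabilizer of $\theta_s$ in $\Lambda/\langle Q\rangle$ are both prime to $\ell$. That stabilizer then has order $d_\Gamma$, and $2km=d_\Gamma|\Gamma|$.
\end{lem}

\begin{proof}
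By Green's degree formula, $|C|_\ell/\chi(1)_\ell$ is a product of factors $(Q^{bh}-1)_\ell\ge|Z|$. Here $b$ is the length of an orbit of eigenvalues, and $h$ runs over the hook lengths of its partition. The product equals $|Z|$ exactly when there is a single factor and $\ell\nmid m$. Such a character is trivial on $Z$ exactly when its eigenvalues are $\ell'$-elements.

The two numbers in the second claim are the indices of $\Lambda_s\cap\langle Q\rangle$ in $\langle Q\rangle$ and in $\Lambda_s$. Finite quotients of $\Lambda$ have cyclic Sylow $\ell$-subgroups. So both numbers are prime to $\ell$ exactly when $|\Lambda:\langle Q\rangle|=2k$ and $|\Lambda:\Lambda_s|=|\Gamma|$ have the same $\ell$-part. The rest follows because the kernel of $\Lambda/\langle Q\rangle\to\F_\ell^\times$ is an $\ell$-group.
\end{proof}

For this $\alpha$ we write $C_\Gamma=C$ and $\theta_\Gamma=\theta_s$, with some $s\in\Gamma$. Put
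\[
\cX=\{(\Gamma,i)\mid i\in\mathbb Z/d_\Gamma\}.
\]
The group $E$ acts on $\cX$ through $\Gamma$. An involution $z$ acts by $(\Gamma,i)\mapsto(-\Gamma,i)$. An involution $\delta$ sends $(\{-1\},i)$ to $(\{-1\},i+e)$ and fixes all other points. A \emph{multipartition} is a finitely supported map $\pi$ from $\cX$ to partitions, and we put $w_\Gamma=\sum_i|\pi(\Gamma,i)|$.

Recall the abacus \cite{Ol93}. A partition is equivalent to its $d$-core together with a $d$-tuple of partitions. For a symbol with ordered rows, indexed by $\pm$, one moves an entry $(x,\pm)$ to $(x-e,\pm\varepsilon)$. This removes an $e$-hook if $\varepsilon=1$ and an $e$-cohook if $\varepsilon=-1$. There are $2e$ runners, so an ordered symbol is equivalent to its ordered core together with a $2e$-tuple of partitions. Interchanging the rows permutes the runners without fixed points, and we number them so that it acts by $i\mapsto i+e$. For unordered symbols of odd defect we fix an ordering of each core.

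A \emph{label} is a family $\mu=(\mu_\Gamma)$, where $\mu_\Gamma$ is a partition if $\Gamma\ne\{1\},\{-1\}$, and $\mu_{\{1\}}$ is an unordered symbol of odd defect. In type $B$, $\mu_{\{-1\}}$ is also an unordered symbol of odd defect. In type $C$, it is an ordered symbol of even defect. The rank of $\mu$ is the sum of the ranks of the two symbols and of the other numbers $|\mu_\Gamma||\Gamma|/2$. The group $E$, and $z$ in type $B$, act on labels through $\Gamma$. In type $C$, $\delta$ interchanges the rows of $\mu_{\{-1\}}$. Using $d_\Gamma$ runners for $\mu_\Gamma$, we obtain an equivariant bijection
\begin{equation}\label{abacus}
\mu\longleftrightarrow(\kappa,\pi)
\end{equation}
between labels and pairs consisting of a label of cores and a multipartition. The rank of $\mu$ exceeds that of $\kappa$ by $\sum_\Gamma w_\Gamma d_\Gamma|\Gamma|/2$.

Given $\pi$ and a defect zero character $\theta'$ of a special orthogonal or symplectic group $G_0$, put
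\begin{equation}\label{levi}
L=G_0\times\prod_\Gamma C_\Gamma^{w_\Gamma},\qquad \lambda=\theta'\times\prod_\Gamma\theta_\Gamma^{w_\Gamma}\in\cE(L).
\end{equation}
Then $L$ is a Levi subgroup of a larger group of the same kind. We quote the following facts on ordinary characters.

\begin{thm}\label{lusztig}
Let $G=\SO_{2n+1}(q)$ in type $B$ and $G=\Sp_{2n}(q)$ in type $C$.
\begin{enumerate}[(i)]
\item There is a bijection $\mu\mapsto\chi_\mu$ from the labels of rank $n$ onto $\cE(G)$. In type $B$ it is $(\langle z\rangle\times E)$-equivariant, where $z$ multiplies by the spinor character. In type $C$ it is $(\langle\delta\rangle\times E)$-equivariant, where $\delta$ is the diagonal automorphism.
\item The set $\dz(G)$ consists of the $\chi_\kappa$ with $\kappa$ a label of cores.
\item Let $\mu\leftrightarrow(\kappa,\pi)$ and $\theta'=\chi_\kappa$. In type $B$, $\chi_\mu$ occurs in $R_L^G(\lambda)$. In type $C$, let $\tilde L$ be the Levi subgroup of $\tilde G=\CSp_{2n}(q)$ above $L$. Then some $\tilde\chi$ above $\chi_\mu$ occurs in $R_{\tilde L}^{\tilde G}(\tilde\lambda)$ for some $\tilde\lambda\in\cE(\tilde L)$ above $\lambda$.
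\item The $\mathrm{GO}^\pm_{2n}(q)$-orbits of unipotent characters of $\SO^\pm_{2n}(q)$, $n\ge1$, correspond to the unordered symbols of rank $n$ and defect $\equiv1\mp1\pmod 4$. The orbits of length $2$ are those of degenerate symbols. For these characters, (ii) and the first assertion of (iii) hold up to $\mathrm{GO}^\pm_{2n}(q)$-conjugacy.
\end{enumerate}
\end{thm}

The parametrizations are Lusztig's Jordan decomposition \cite{Lu77}, \cite[Prop.~5.1]{Lu88}. For equivariance see \cite[Thm.~4.7.1]{GM20}, \cite[Thm.~3.1]{CS13} and \cite[Thm.~2.5]{Ma08}. In type $C$ these results give a bijection of $\delta$-orbits, which we lift by Lemma~\ref{two}(ii). Part (ii) is the hook formula for degrees \cite[\S\S4.3, 4.4]{GM20}. Part (iii) combines two facts. Jordan decomposition commutes with Lusztig induction in classical groups with connected centre \cite[Thm.~4.7.2]{GM20}, and the series above a unipotent core consists of all unipotent characters with that core \cite[\S3]{BMM93}.

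\section{Weights of classical groups}\label{sec:wei}

Let $V$ be a non-degenerate symplectic or orthogonal space over $\F_q$, with isometry group $I(V)$. A \emph{semisimilarity of type $(a,\sigma)$} is a $\sigma$-semilinear bijection $g$ between such spaces with $(gu,gv)=a(u,v)^\sigma$. Those from $V$ to itself form a group $\hat I(V)$.

We consider the weights of all the groups $I(V)$ together, up to isometry. On isometry classes, pull-back along a semisimilarity depends only on its type. The types $(1,\sigma)$ thus define an action of $E$, inducing the field automorphisms. For symplectic spaces, the type $(a,1)$ with $a$ a non-square defines an action of $\delta$. For orthogonal spaces, the determinant and the spinor character $z:I(V)\to\{\pm1\}$ act by multiplication.

\subsection{Radical subgroups of $I(V)$}\label{radical}

The subgroup $R$ of a weight of a group $H$ is radical, that is, $R=O_\ell(N_H(R))$. For any radical subgroup $R$,
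\begin{equation}\label{rad}
\text{every $\ell$-subgroup $P\le H$ normalized by $N_H(R)$ lies in $R$,}
\end{equation}
because $N_{PR}(R)$ is normal in $N_H(R)$.

Let $R$ be radical in $I(V)$. The algebra $\F_q[R]\subseteq\mathrm{End}(V)$ is semisimple and closed under adjoints. Its minimal self-adjoint central idempotents give a decomposition $V=V_0\perp V_1\perp\dots\perp V_t$ with $V_0=C_V(R)$. The normalizer of $R$ permutes the summands. So by \eqref{rad}, $R$ is the product of its projections $R_i\le I(V_i)$. We call $(V,R)$ \emph{homogeneous} if $V=V_1$.

Suppose that $(V,R)$ is homogeneous. The centre $K$ of $\F_q[R]$ is a field, or a product of two fields exchanged by the adjoint involution $x\mapsto\bar x$. This involution is non-trivial on $K$, since a group of odd order has no non-trivial real irreducible character. Hence $\F_q[R]\cong M_r(K)$ for some $r$, and
\[
V=K^m\otimes_KK^r\quad\text{with the form}\quad\mathrm{Tr}_{K/\F_q}(\beta h).
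\]
Here $h$ is the standard hermitian form, $\beta=1$ if $V$ is orthogonal, and $\beta$ is a fixed unit with $\bar\beta=-\beta$ if $V$ is symplectic. The isometries in $\F_q[R]$ form the unitary group $U=U_r(K)$. Since $N_U(R)\unlhd N_{I(V)}(R)$, the group $R$ is radical in $U$. Put $T=U_1(K)$ and $Z=O_\ell(T)$. By \eqref{rad}, $Z=Z(R)$.

Let $R_\gamma\le U_{\ell^\gamma}(K)$ be generated by $Z$ and the usual monomial extraspecial group of exponent $\ell$ and order $\ell^{1+2\gamma}$; for $\gamma=0$ this means $Z$. Let $A_c$ be the regular elementary abelian permutation group of degree $\ell^c>1$.

\begin{lem}\label{list}
Up to conjugacy and without repetition, the radical subgroups of $U$ that span $M_r(K)$ over $K$ are the groups $R=R_\gamma\wr A_{c_1}\wr\dots\wr A_{c_t}$ of degree $r$, where $t\ge0$. Moreover
\[
N_U(R)/TR\cong\Sp_{2\gamma}(\ell)\times\GL_{c_1}(\ell)\times\dots\times\GL_{c_t}(\ell),
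\]
with the linear factors represented by permutation matrices.
\end{lem}

\begin{proof}
Suppose first that all characteristic abelian subgroups of $R$ are cyclic. By P.~Hall's theorem \cite[III.13.10]{Hu67}, $R$ is $Z$ or the central product of $Z$ with an extraspecial group of exponent $\ell$. Such a group has only one irreducible representation with a given faithful central character. Its invariant hermitian form is unique up to a scalar, which is a norm. So $R$ is conjugate to some $R_\gamma$, and $U$ induces all automorphisms of $R$ that are trivial on $Z$. This gives $N_U(R)/TR\cong\Sp_{2\gamma}(\ell)$.

Otherwise $R$ has a non-cyclic characteristic elementary abelian subgroup. Its eigenspaces form a proper $N_U(R)$-stable orthogonal decomposition of $K^r$. As $R$ spans $M_r(K)$, it permutes the summands transitively. Coarsen the decomposition until $N_U(R)$ acts primitively. Then its normal $\ell$-subgroup $R$ acts as some $A_c$. By \eqref{rad}, the kernel of this action of $R$ is the product of its projections. Hence $R=R'\wr A_c$, where $R'$ spans the matrix algebra of a summand.

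In such a wreath product, the elements whose fixed space has more than half the total dimension generate the base group. In $R_\gamma$ only the identity has this property. So $R$ determines the decomposition, $c$ and the class of $R'$. It follows that $N_U(R)/R\cong N(R')/R'\times\GL_c(\ell)$, and we finish by induction.
\end{proof}

These groups are monomial with non-zero entries in $Z$, so $K=\F_q[Z]$. The stabilizer in $\Lambda$ of a generator of $Z$ has $\ell$-power index in $\langle\varepsilon q^e\rangle$. It is therefore $\langle Q\rangle$, with $Q=\varepsilon q^k$ and $k=e\ell^\alpha$. Consequently $K=\F_{q^{2k}}$ if $\varepsilon=-1$, and $K=\F_{q^k}\times\F_{q^k}$ if $\varepsilon=1$. Moreover
\[
\Gal(K/\F_q)=\Lambda/\langle Q\rangle,\qquad C:=C_{I(V)}(R)=U_m(K)=\GL_m(Q).
\]
Every $\alpha\ge0$ occurs, since $(Q-1)_\ell=\ell^\alpha(q^e-\varepsilon)_\ell$.

Let $\Sigma$ be the group of ring automorphisms of $K$ commuting with the involution. It is cyclic if $\varepsilon=-1$, and is $\mathbb Z/2\times\mathbb Z/kf$ if $\varepsilon=1$. Acting on entries, $\Sigma$ normalizes each group of Lemma~\ref{list}. Hence $\alpha$, $m$, $\gamma$ and $(c_1,\dots,c_t)$ form a complete set of isometry invariants of $(V,R)$.

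\subsection{Action of automorphisms in the basic case}

Let $\cD=\{(r,j)\mid r=1,\ell,\ell^2,\dots,\ 1\le j\le r\}$, with trivial action of $E$, $z$ and $\delta$.

\begin{prop}\label{basic}
The homogeneous weights $(V,R,\varphi)$ can be parametrized by $\cX\times\cD$ so that the following hold.
\begin{enumerate}[(i)]
\item The weight $(\Gamma,i,r,j)$ has $\dim V=rd_\Gamma|\Gamma|$ and $C=C_\Gamma$, and $\varphi$ lies above $\theta_{s^r}$ for $s\in\Gamma$.
\item The parametrization is equivariant for $\langle z\rangle\times E$ in the orthogonal case, and for $\langle\delta\rangle\times E$ in the symplectic case.
\item The group $\hat N=N_{\hat I(V)}(R)$ has elements of every type. If $\Gamma=\{1\}$, then $\varphi$ extends to $\hat N$ with $\F_q^\times$ in the kernel, and in the orthogonal case $\det$ acts by $i\mapsto i+e$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: reduction to $R=Z$.} Write $V$ as an orthogonal sum of $r$ copies of $W=K^m$. Let $N_1\le\hat N_1$ be the normalizers of $Z$ in $I(W)$ and $\hat I(W)$, acting diagonally on $V$. They act on $U$ through $\Sigma$, so they normalize $R$. Since the norm is surjective, the maps $x\sigma\in\hat N_1$ with $x\in K^\times$ realize every $\sigma\in\Sigma$ with every multiplier.

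Modulo $\hat N_1$, an element of $\hat N$ is thus a $K$-linear isometry normalizing $M_r(K)$. By the Skolem--Noether theorem it lies in $CU$. Put $M=\{g\in N_U(R)\mid\det_K g\in Z\}$. As $r$ is a power of $\ell$, we have $N_U(R)=M\times O_{\ell'}(T)$. Therefore
\[
\hat N/R=(M/R)\rtimes(\hat N_1/Z),\qquad M/R\cong\Sp_{2\gamma}(\ell)\times\prod_i\GL_{c_i}(\ell).
\]

The only defect zero character of $\Sp_{2\gamma}(\ell)$ is the Steinberg character, and $\GL_c(\ell)$ has $\ell-1$ of them. The group $\hat N_1$ normalizes the first factor and centralizes the others, so it fixes each $\rho\in\dz(M/R)$. It acts on $R$, and hence on $M/R\le\Out(R)$, through the cyclic group $\Aut(Z)$. So $\rho$ has an extension $\hat\rho$ to $\hat N$ that is trivial on the centralizer of $Z$ in $\hat N_1$.

By Gallagher's theorem, the weight characters for $R$ are the products $\hat\rho\xi$ with $\xi\in\dz(N_1/Z)$. Semisimilarities act on $\xi$ alone. So do $z$ and $\det$: on $U$ they factor through $\det_K$, so they are trivial on $M$, and $r$ is odd. If $b_j$ denotes the number of pairs $(R,\rho)$ of degree $\ell^j$, then
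\[
b_j=1+(\ell-1)(b_0+\dots+b_{j-1}),\qquad\text{so}\qquad b_j=\ell^j.
\]
Thus for each $K$ these pairs are indexed by $\cD$.

\emph{Step 2: the characters $\xi$.} The group $N_1/C=\Lambda/\langle Q\rangle$ is cyclic. So $\dz(N_1/Z)$ consists of the characters above those $\theta\in\dz(C/Z)$ whose stabilizer in $N_1/C$ is an $\ell'$-group. By Lemma~\ref{theta}, as $K$ and $m$ vary, these characters fall into the sets $\Irr(N_1\mid\theta_\Gamma)$. There is one set of size $d_\Gamma$ for each $\Gamma$.

The group $E$ permutes these sets as it permutes the $\Gamma$. So does $z$. Indeed $C$ contains a maximal torus of $\SO(W)$, which supplements $\Omega(W)$, so $z|_C$ has order $2$ and $z\theta_s=\theta_{-s}$. The substitution $s\mapsto s^r$ in (i) commutes with all these actions and preserves $\Lambda_s$. Since $|E|$ is odd, (i) and (ii) will follow from the next three steps. Put $\theta=\theta_s=\theta_\Gamma$ and $d=d_\Gamma$.

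\emph{Step 3: $E_\Gamma$ acts trivially on $\Irr(N_1\mid\theta)$.} Consider the elements of $\hat N_1$ of types $(1,\sigma)$ with $\sigma\in E$. Modulo $C$ they form the preimage of $E$ in $\Sigma$. This is cyclic, because $k|E|$ is odd when $\varepsilon=1$. So $\theta$ extends to its stabilizer in this group, and that stabilizer fixes every extension of $\theta$ to $(N_1)_\theta$.

\emph{Step 4: $\delta$ acts freely on $\Irr(N_1\mid\theta)$ if $s=-1$, and trivially otherwise.} Represent $\delta$ by $\tau\in K^\times$ such that $a=\tau\bar\tau$ is a non-square in $\F_q$. Let $\omega$ be the central character of $\theta$ on $T$. The element $\tau$ centralizes $C$, and it multiplies each extension of $\theta$ by the linear character
\[
\nu(g)=\omega(\tau/g(\tau))
\]
of $(N_1)_\theta/C$. As $\tau^2\in\F_q^\times T$, we have $\nu^2=1$. So $\nu=1$ if $d$ is odd, and clearly also if $s=1$.

Suppose that $d$ is even and $s\neq\pm1$. Then the unique involution $-1$ of $\Lambda/\langle Q\rangle$ fixes $\theta$. So the eigenvalues defining $\theta$ come in inverse pairs. Their product is $1$, whence $\omega=1$ and $\nu=1$.

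Finally let $s=-1$, and let $g$ generate $\Gal(K/\F_q)$. The endomorphism $t\mapsto t/g(t)$ of $T$ has kernel $\{\pm1\}$, so its image is $\ker\omega$. If $\nu(g)=1$, then $\tau/t\in\F_q$ for some $t\in T$, and $a=(\tau/t)^2$ is a square. Hence $\nu\ne1$.

\emph{Step 5: if $\Gamma=-\Gamma$, then $z$ acts trivially on $\Irr(N_1\mid\theta)$.} Let $N'$ and $C'$ be the kernels of $z$ on $N_1$ and $C$. Then $N'/C'\cong N_1/C$ is cyclic. We must show that all $d$ characters split on $N'$. Equivalently, $N'$ must have $2d$ characters above the constituents of $\theta|_{C'}$. If $z\theta\ne\theta$, then $\theta|_{C'}$ is irreducible. Since $z\theta$ is conjugate to $\theta$, its stabilizer in $N'/C'$ has order $2d$, and we are done.

Suppose that $z\theta=\theta$, so that $\theta|_{C'}=\theta^++\theta^-$. The eigenvalues are closed under negation, so $m$ is even. Let $u\in C$ be regular unipotent. Such elements form one $C$-class, so $N_1=C\,C_{N_1}(u)$. On $W$, the element $u$ has $2k$ Jordan blocks, all of even size $m$. Its centralizer in $I(W)$ is therefore an extension of a $p$-group by $\Sp_{2k}(q)$ \cite[Thm.~7.1]{LS12}. This is generated by $p$-elements, so it lies in $\ker z$. Thus $N'=C'\,C_{N_1}(u)$.

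Up to sign $\theta$ is a Deligne--Lusztig character, so $\theta(u)=\pm1$. Since $\frac12$ is not an algebraic integer, $\theta^+(u)\ne\theta^-(u)$. Hence $\theta^+$ and $\theta^-$ are not $N'$-conjugate, and there are $d$ characters above each.

\emph{Step 6: proof of (iii).} Elements of every type were found in Step 1. If $\Gamma=\{1\}$, then $W=K$ and $\xi$ is a linear character of $\Gal(K/\F_q)$. It extends to the abelian group $\Sigma$, and multiplying by $\hat\rho$ extends $\varphi$. In the orthogonal case, a generator of $\Gal(K/\F_q)$ is an isometry that permutes a normal basis in a $2e$-cycle. It has determinant $-1$, so $\det$ acts freely on the $\xi$, and we number them accordingly.
\end{proof}

\subsection{Arbitrary weights and their blocks}

\begin{prop}\label{all}
The isometry classes of weights correspond bijectively to the pairs $(\theta,\pi)$, where $\theta\in\dz(I(V_0))$ for some space $V_0$ and $\pi$ is a multipartition. The underlying space is $V_0\perp V_\pi$, with $\dim V_\pi=\sum_\Gamma w_\Gamma d_\Gamma|\Gamma|$. Each of $E$, $\delta$ and $z$ acts on $\theta$ and $\pi$ separately, and so does $\det$ when $\pi$ is supported on $\Gamma=\{1\}$.
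\end{prop}

\begin{proof}
By \S\ref{radical}, a radical subgroup $R$ is a product of homogeneous ones. Any such product determines its summands. Its normalizer is therefore $I(V_0)\times\prod_iN_i\wr\fS_{t_i}$, where the $N_i$ are the normalizers of the pairwise non-isometric factors. By Clifford theory for wreath products, the weight characters are, without repetition,
\begin{equation}\label{wreath}
\varphi=\theta\times\Ind\prod_x\bigl(\varphi_x^{\otimes t_x}\cdot\zeta_x\cdot\mathrm{sgn}^{a_x}\bigr).
\end{equation}
Here $x=(V_x,R_x,\varphi_x)$ runs over the homogeneous weights. The group $N_x\wr\fS_{t_x}$ acts naturally on the tensor power, $\zeta_x\in\dz(\fS_{t_x})$, and $a_x$ is defined by $\varphi_x(-1)=(-1)^{a_x}\varphi_x(1)$.

This formula commutes with semisimilarities. It also commutes with $z$ and $\det$. Indeed, since $\dim V_x$ is even, each of them takes the same value on a transposition of two copies of $V_x$ as on $-1_{V_x}$. The factor $\mathrm{sgn}^{a_x}$ absorbs this value.

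The $\zeta_x$ are labelled by $\ell$-cores. So a weight amounts to $\theta$ and a map from $\cX\times\cD$ to $\ell$-cores. The $\ell$-core tower \cite{Ol93} identifies the partitions of $w$ with the families of $\ell$-cores $(\kappa_{r,j})_{(r,j)\in\cD}$ satisfying $\sum r|\kappa_{r,j}|=w$. This converts the map into a multipartition.
\end{proof}

\begin{prop}\label{where}
Let $G=\Sp(V)$ or $\SO(V)$, and let $G_0$ be the corresponding group on $V_0$. Let $(R,\psi)$ be a weight of $G$ below the weight $(\theta,\pi)$ of $I(V)$. Define $L$ and $\lambda$ by \eqref{levi}, with $\theta'$ a constituent of $\theta|_{G_0}$. Then $L=C_G(D)$ for an abelian $\ell$-subgroup $D$, and $(R,\psi)$ belongs to an $I(V)$-conjugate of $\bl(\lambda)^G$.
\end{prop}

\begin{proof}
In each homogeneous factor of $R$, the diagonal matrices form a normal subgroup that spans the diagonal algebra $K^r$. Let $D\unlhd R$ be the product of these subgroups. A factor $(\Gamma,i,r,j)$ contributes $C_\Gamma^r$ to $C_G(D)$, so $C_G(D)=L$. The group $R$ acts on $C_\Gamma^r$ by permuting the factors transitively.

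Write $\bl(\theta_s)=\sum_{c\in C_\Gamma}b(c)c$. Then
\[
\Br_R\bigl(\bl(\theta_s)^{\otimes r}\bigr)=\sum_{c}b(c)^rc=\bl(\theta_{s^r}).
\]
The last equality holds because raising $\ell'$-roots of unity to the $r$th power sends $\theta_s$ to $\theta_{s^r}$. By Proposition~\ref{basic}(i), after conjugation in $I(V)$, the character $\psi$ lies above the block $b'=\Br_R(\bl(\lambda))$ of $C_G(R)$. Since $(D,\bl(\lambda))\le(R,b')$, these Brauer pairs belong to the same block of $G$.
\end{proof}

\section{Types $B$ and $C$}\label{sec:BC}

Let $X=\Omega_{2n+1}(q)$ or $\Sp_{2n}(q)$, with $n\ge2$. Then $\Out(X)=\langle\delta\rangle\times\Aut(\F_q)$, where $\delta$ is the diagonal automorphism. In type $B$, let $\cE(X)$ be the set of characters below $\cE(\SO_{2n+1}(q))$. These are the members of $\cE(\Spin_{2n+1}(q))$ that are trivial on the centre, so they give basic sets for the blocks of $X$.

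\begin{thm}\label{bij}
There is a block-preserving $(\langle\delta\rangle\times E)$-equivariant bijection $\cE(X)\to\cW(X)$.
\end{thm}

\begin{proof}
We construct an $E$-equivariant, length-preserving bijection between the $\delta$-orbits on the two sets, such that corresponding orbits lie in the same $\delta$-orbit of blocks. Lemma~\ref{two}(ii) then lifts it, and we choose the image of each representative in the block of that representative.

\emph{Type $C$.} For $\mu\leftrightarrow(\kappa,\pi)$, send $\chi_\mu$ to the weight $(\chi_\kappa,\pi)$. By Theorem~\ref{lusztig} and Proposition~\ref{all}, this is an equivariant bijection. Take $\tilde\chi$ and $\tilde\lambda$ as in Theorem~\ref{lusztig}(iii), and let $b$ be the sum of the $\delta$-orbit of $\bl(\chi_\mu)$. Then $b\,\bl(\tilde\chi)=\bl(\tilde\chi)$, and Lemma~\ref{brauer} gives $\Br_D(b)\bl(\tilde\lambda)=\bl(\tilde\lambda)$. Restricting $\tilde\lambda$ to $L$, we get $\Br_D(b)\bl(\lambda)=\bl(\lambda)$. By Proposition~\ref{where}, the weight belongs to a summand of $b$.

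\emph{Type $B$.} Let $G=\SO(V)$, and scale the form so that $z(-1)=1$. The weights of $G$ are the weights of $I(V)=G\times\{\pm1\}$ that are trivial on $-1$. The space $V_0$ is determined by $V$ and $\pi$. Given $\pi$, each $\theta'\in\dz(\SO(V_0))$ has exactly one extension $\theta$ for which the weight $(\theta,\pi)$ is trivial on $-1$. So $\chi_\mu\mapsto(\chi_\kappa,\pi)$ is a $(\langle z\rangle\times E)$-equivariant bijection $\cE(G)\to\cW(G)$. It preserves blocks, by Theorem~\ref{lusztig}(iii), Lemma~\ref{brauer} and Proposition~\ref{where}. Now apply Lemma~\ref{two}(i) to $X=G\cap\ker z$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{num}]
For every block $B$ of $X$, Theorem~\ref{bij} gives $|\IBr(B)|=|\cE(B)|=|\cW(B)|$. If $f$ is odd, then $\Out(X)=\langle\delta\rangle\times E$ is cyclic. Lemma~\ref{set}(i) and Theorem~\ref{bij} then give $\IBr(B)\cong\cE(B)\cong\cW(B)$ as $\Aut(X)_B$-sets, and Corollary~\ref{cyclic} applies.
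\end{proof}

\section{Type $D$ and the unipotent blocks}\label{sec:D}

Let $G=\Sp(V)$ or $\SO(V)$, let $A=\hat I(V)/\F_q^\times$, and let $\bar G$ be the image of $G$ in $A$. Then $A/\bar G$ is abelian. For the groups of Theorem~\ref{uni}, $A$ is the automorphism group of the simple group $S$, and $|\bar G:S|\le2$ \cite[Ch.~2]{KL90}. If $V$ is orthogonal of even dimension and plus type, let $A^+$ be the subgroup of index $2$ that preserves each family of maximal totally isotropic subspaces. Otherwise put $A^+=A$.

We quote one further fact \cite[Thms.~2.4 and 2.5]{Ma08}.
\begin{quote}
$(*)$ Every unipotent character of $\bar G$ extends to its stabilizer in $A$. This stabilizer is $A^+$ if the symbol is degenerate, and $A$ otherwise.
\end{quote}
This remains true for the small spaces that give no simple group. There, each non-trivial unipotent character occurs once in the permutation character on isotropic points.

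\begin{lem}\label{ext}
Let $(R,\psi)$ be a weight in a unipotent block of $G$. Then $\psi$ extends to its stabilizer in $N_A(R)$, and $A^+$ fixes the class of $(R,\psi)$.
\end{lem}

\begin{proof}
Choose a weight $(R,\varphi)=(\theta,\pi)$ of $I(V)$ above $(R,\psi)$ that is trivial on $-1$. By Proposition~\ref{where} and Lemma~\ref{brauer}, the block is unipotent exactly when $\lambda$ is. So $\theta'$ is unipotent and $\pi$ is supported on $\Gamma=\{1\}$.

Let $N\le\hat N$ be the normalizers of $R$ in $I(V)$ and $\hat I(V)$. By $(*)$, $\theta$ extends to $\hat I(V_0)/\F_q^\times$: extend $\theta'$ to its stabilizer, induce, and if necessary multiply by an extension of $\det$. The $\varphi_x$ extend by Proposition~\ref{basic}(iii). Inserting these extensions in \eqref{wreath} gives a character of $\hat I(V_0)\times\prod_i\hat N_i\wr\fS_{t_i}$. Its restriction to the subgroup $\hat N$ extends $\varphi$ and is trivial on scalars. As $\psi$ occurs once in $\varphi$, it extends to $\hat N_\psi/\F_q^\times$.

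Proposition~\ref{basic}(iii) also shows that $\hat I(V)=G\hat N$. So if $\varphi$ restricts to $\psi$, then $A$ fixes the class of $(R,\psi)$.

Otherwise $V$ is orthogonal and $\det\cdot\varphi=\varphi$. Then $V_0=0$ or $\theta'$ is degenerate, and $\pi$ is invariant under $i\mapsto i+e$. The components of $\pi$ with $1\le i\le e$ define a weight $(Y,R_Y,\varphi_Y)$, with normalizers $N_Y\le\hat N_Y$. We have $V=V_0\perp Y\perp Y$, and $\varphi$ is induced from $\theta\times\varphi_Y\times(\det\cdot\varphi_Y)$.

Let $H$ be the subgroup of determinant $1$ in $N_Y\wr\fS_2$. Let $\eta$ be the restriction of $\varphi_Y^{\otimes2}$ to $H$, multiplied by the linear character $(n_1,n_2;\sigma)\mapsto\det n_1$. Then $\eta$ and $\varphi_Y\times(\det\cdot\varphi_Y)$ induce the same character of $N_Y\wr\fS_2$. So $\theta'\times\eta$ induces $\varphi$. After conjugating in $N$, we may therefore assume that $\psi$ is induced from the character $\theta'\times\eta$ of $G_0\times H$.

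Take $n\in\hat N_Y$ of any type, and $g_0\in\hat I(V_0)$ of the same type preserving the two families in $V_0$. Then $g=(g_0,n,n)$ normalizes $R$ and $H$. It fixes $\theta'$ by $(*)$, and it fixes $\eta$ because $n$ fixes $\varphi_Y$. So $g$ fixes $\psi$.

It remains to see that $g$ preserves the families in $V$, for then these elements and $\bar G$ generate $A^+$. Let $j\in\hat I(Y)$ have type $(-1,1)$. Its graph is a maximal totally isotropic subspace of $Y\perp Y$, which $(n,n)$ maps to the graph of $njn^{-1}$. Since $\det j=\pm1$, the isometry $njn^{-1}j^{-1}$ has determinant $1$. So the two graphs lie in the same family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{uni}]
A unipotent block of the given group has the centre in its kernel, so we view it as a block $b$ of $S$. The unipotent characters of $G$ and of $S$ correspond by restriction. Hence $b$ is $G$-stable and is covered by a unipotent block $B$ of $G$. If $G$ is orthogonal, then $zB$ is not unipotent, so $B$ is unique. By Lemma~\ref{two}(i), restriction identifies $\IBr(B)$ with $\IBr(b)$ and $\cW(B)$ with $\cW(b)$, equivariantly for $A_B=A_b$.

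By $(*)$ and Lemma~\ref{ext}, $A^+$ acts trivially on $\cE(B)$ and on $\cW(B)$. We claim that these are isomorphic $A_B$-sets. In types $B$ and $C$ we have $A=A^+$, and the two sets have the same size by Theorem~\ref{bij}.

Let $V$ be orthogonal of even dimension. By Lemma~\ref{two}(i), the $I(V)$-orbits of weights in unipotent blocks of $G$ correspond to the $\det$-orbits of pairs $(\theta,\pi)$ with $\theta'$ unipotent and $\pi$ supported on $\{1\}$. Let $\kappa$ be the symbol of $\theta'$, which is a core. If $\kappa$ is degenerate, which includes the case $V_0=0$, there is one $\theta$ above $\theta'$. Otherwise there are two, exchanged by $\det$. So we may identify these $\theta$ with the orderings of $\kappa$.

The abacus now identifies the pairs $(\theta,\pi)$ with ordered symbols of even defect, and $\det$ interchanges the rows. The type of $V$ matches the defect, since $V_\pi$ has type $\varepsilon^{w_{\{1\}}}$ and a cohook changes the defect by $2$ modulo $4$. Thus the $I(V)$-orbits of weights are labelled by the symbols of Theorem~\ref{lusztig}(iv), and those of length $2$ by the degenerate ones.

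By Lemma~\ref{brauer} and Proposition~\ref{where}, characters and weights with the same symbol lie in the same $I(V)$-orbit of blocks. Lemma~\ref{two}(ii), with $E=1$, gives a block-preserving $I(V)$-equivariant bijection. Since $A^+$ and $I(V)$ generate $A$, the claim follows.

As $|A:A^+|\le2$, Lemma~\ref{set}(i) yields an $A_B$-equivariant bijection $\IBr(B)\to\cW(B)$. Let $\phi\mapsto(R,\psi)$. By $(*)$ and Lemma~\ref{set}(ii), $\phi$ extends from $\bar G$ to $A_\phi$. By Lemma~\ref{ext}, $\psi^\circ$ extends to $N_{A_\phi}(R)$. These extensions satisfy \eqref{blocks} for $J=S$ and $J=\bar G$. Lemma~\ref{adjust}, applied to $S\le\bar G\le A_\phi$, completes the proof.
\end{proof}

\begin{thebibliography}{BMM93}\small
\bibitem[Al87]{Al87} J.~L. Alperin, Weights for finite groups. \emph{Proc. Sympos. Pure Math.} 47 (1987), 369--379.
\bibitem[AF90]{AF90} J.~L. Alperin, P. Fong, Weights for symmetric and general linear groups. \emph{J. Algebra} 131 (1990), 2--22.
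\bibitem[An94]{An94} J. An, Weights for classical groups. \emph{Trans. Amer. Math. Soc.} 342 (1994), 1--42.
\bibitem[BMM93]{BMM93} M. Brou\'e, G. Malle, J. Michel, Generic blocks of finite reductive groups. \emph{Ast\'erisque} 212 (1993), 7--92.
\bibitem[BM89]{BM89} M. Brou\'e, J. Michel, Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini. \emph{J. reine angew. Math.} 395 (1989), 56--67.
\bibitem[BDT20]{BDT20} O. Brunat, O. Dudas, J. Taylor, Unitriangular shape of decomposition matrices of unipotent blocks. \emph{Ann. of Math.} 192 (2020), 583--663.
\bibitem[CE99]{CE99} M. Cabanes, M. Enguehard, On blocks of finite reductive groups and twisted induction. \emph{Adv. Math.} 145 (1999), 189--229.
\bibitem[CS13]{CS13} M. Cabanes, B. Sp\"ath, Equivariance and extendibility in finite reductive groups with connected center. \emph{Math. Z.} 275 (2013), 689--713.
\bibitem[CS17]{CS17} M. Cabanes, B. Sp\"ath, Inductive McKay condition for finite simple groups of type C. \emph{Represent. Theory} 21 (2017), 61--81.
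\bibitem[Da73]{Da73} E.~C. Dade, Block extensions. \emph{Illinois J. Math.} 17 (1973), 198--272.
\bibitem[FLZ19]{FLZ19} Z. Feng, Z. Li, J. Zhang, On the inductive blockwise Alperin weight condition for classical groups. \emph{J. Algebra} 537 (2019), 381--434.
\bibitem[FLZ22]{FLZ22} Z. Feng, C. Li, J. Zhang, Inductive blockwise Alperin weight condition for type B and odd primes. arXiv:2011.08476.
\bibitem[FMZ25]{FMZ25} Z. Feng, G. Malle, J. Zhang, Generic weights for finite reductive groups. arXiv:2505.22064.
\bibitem[FW26]{FW26} Z. Feng, L. Wu, The Brauer $A(\infty)$ condition and Navarro's conjecture on Brauer characters under coprime actions. arXiv:2609.26441.
\bibitem[FS89]{FS89} P. Fong, B. Srinivasan, The blocks of finite classical groups. \emph{J. reine angew. Math.} 396 (1989), 122--191.
\bibitem[Ge93]{Ge93} M. Geck, Basic sets of Brauer characters of finite groups of Lie type II. \emph{J. London Math. Soc.} 47 (1993), 255--268.
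\bibitem[GM20]{GM20} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of Lie Type: A Guided Tour}. Cambridge Univ. Press, 2020.
\bibitem[GH97]{GH97} J. Gruber, G. Hiss, Decomposition numbers of finite classical groups for linear primes. \emph{J. reine angew. Math.} 485 (1997), 55--91.
\bibitem[Hu67]{Hu67} B. Huppert, \emph{Endliche Gruppen I}. Springer, 1967.
\bibitem[KM15]{KM15} R. Kessar, G. Malle, Lusztig induction and $\ell$-blocks of finite reductive groups. \emph{Pacific J. Math.} 279 (2015), 269--298.
\bibitem[KL90]{KL90} P. Kleidman, M. Liebeck, \emph{The Subgroup Structure of the Finite Classical Groups}. Cambridge Univ. Press, 1990.
\bibitem[KS15]{KS15} S. Koshitani, B. Sp\"ath, Clifford theory of characters in induced blocks. \emph{Proc. Amer. Math. Soc.} 143 (2015), 3687--3702.
\bibitem[KS16]{KS16} S. Koshitani, B. Sp\"ath, The inductive Alperin--McKay and blockwise Alperin weight conditions for blocks with cyclic defect groups and odd primes. \emph{J. Group Theory} 19 (2016), 777--813.
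\bibitem[Li19]{Li19} C. Li, An equivariant bijection between irreducible Brauer characters and weights for $\mathrm{Sp}(2n,q)$. arXiv:1812.11294.
\bibitem[Li21]{Li21} C. Li, The inductive blockwise Alperin weight condition for $\mathrm{PSp}_{2n}(q)$ and odd primes. arXiv:2005.03916.
\bibitem[LS12]{LS12} M. Liebeck, G. Seitz, \emph{Unipotent and Nilpotent Classes in Simple Algebraic Groups and Lie Algebras}. Amer. Math. Soc., 2012.
\bibitem[Lu77]{Lu77} G. Lusztig, Irreducible representations of finite classical groups. \emph{Invent. Math.} 43 (1977), 125--175.
\bibitem[Lu88]{Lu88} G. Lusztig, On the representations of reductive groups with disconnected centre. \emph{Ast\'erisque} 168 (1988), 157--166.
\bibitem[Ma08]{Ma08} G. Malle, Extensions of unipotent characters and the inductive McKay condition. \emph{J. Algebra} 320 (2008), 2963--2980.
\bibitem[NT11]{NT11} G. Navarro, P.~H. Tiep, A reduction theorem for the Alperin weight conjecture. \emph{Invent. Math.} 184 (2011), 529--565.
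\bibitem[Ol93]{Ol93} J.~B. Olsson, \emph{Combinatorics and Representations of Finite Groups}. Universit\"at Essen, 1993.
\bibitem[OAI26]{OAI26} OpenAI, The blockwise Alperin weight conjecture. Preprint, September 2026, \texttt{github.com/openai/math}.
\bibitem[Sp13]{Sp13} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture. \emph{J. Group Theory} 16 (2013), 159--220.
\bibitem[Zh26]{Zh26} B. Zhang, On the inductive blockwise Alperin weight condition for type B and type C. arXiv:2609.24774.
\end{thebibliography}

\end{document}
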